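\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\le{\leqslant} \def\ge{\geqslant}
\def\d{{\,{\rm d}}}
\def\bR{\mathbb R} \def\bZ{\mathbb Z}
\def\bj{\mathbf j} \def\bl{\mathbf l} \def\bn{\mathbf n}
\def\fM{\mathfrak M} \def\fN{\mathfrak N} \def\fU{\mathfrak U}
\def\fm{\mathfrak m} \def\ft{\mathfrak t} \def\fJ{\mathfrak J}
\def\cE{\mathcal E} \def\cL{\mathcal L} \def\cN{\mathcal N}

\begin{document}
\title[Shifts and rapidly diminishing ranges]{Waring's problem with shifts and\\ rapidly diminishing ranges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu_1,\ldots,\mu_s$ be arbitrary real numbers, not all rational. We show that every large real number lies within a prescribed distance of a sum $(x_1-\mu_1)^k+\ldots+(x_s-\mu_s)^k$, with integers $x_i>\mu_i$, as soon as $s\ge\frac{50}{13}k\log k+O(k)$. Earlier work required $4k\log k+O(k)$ variables. The same improvement holds for indefinite sums of real polynomials of degree $k$. The proof uses ranges that diminish faster than square root cancellation alone would permit.
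\end{abstract}
\maketitle

\section{Introduction}

Chow \cite{Cho} introduced the following real version of the function $G(k)$ in Waring's problem.

\begin{defn}
For $k\ge2$, denote by $s_1(k)$ the least integer with the following property. If $s\ge s_1(k)$, if $\mu_1,\ldots,\mu_s$ are real with $\mu_1$ irrational, and if $\eta>0$, then for all sufficiently large real $\tau$ the inequality
\[
|(x_1-\mu_1)^k+\ldots+(x_s-\mu_s)^k-\tau|<\eta
\]
is soluble in integers $x_i>\mu_i$.
\end{defn}

The main theorem of \cite{Cho} gives individual bounds for $4\le k\le12$, together with the general estimate
\begin{equation}\label{old}
s_1(k)<4k\log k+(2+2\log2)k-3\qquad(k\ge4).
\end{equation}
We lower the leading constant, with no further hypothesis on the shifts.

\begin{thm}\label{s1thm}
If $k\ge4$ then
\[
s_1(k)<\frac{50}{13}k\log k+\frac{33}{13}k+6.
\]
\end{thm}

The argument applies equally to general polynomials.

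\begin{defn}
Real polynomials $h_1,\ldots,h_s$ of degree $k$ satisfy the \emph{irrationality condition} if some two of their coefficients, constant terms excluded, have irrational ratio. Their sum is \emph{indefinite} if $k$ is odd or if both signs occur among the leading coefficients. Denote by $s_0(k)$ the least integer such that, whenever $s\ge s_0(k)$ and these two conditions hold, the inequality
\begin{equation}\label{main}
|h_1(x_1)+\ldots+h_s(x_s)-\tau|<\eta
\end{equation}
is soluble in integers for every $\tau\in\bR$ and $\eta>0$.
\end{defn}

Freeman \cite{Fre} proved that $s_0(k)\le(4+o(1))k\log k$, and Chow \cite{Cho} showed that $s_0(k)$ satisfies the bound in \eqref{old}.

\begin{thm}\label{s0thm}
If $k\ge4$ then
\[
s_0(k)<\frac{50}{13}k\log k+\frac{33}{13}k+6.
\]
\end{thm}

Inserting the main conjecture in Vinogradov's mean value theorem \cite{BDG} into the earlier arguments affects only the lower order terms of \eqref{old}. Biggs \cite{Big} has improved the asymptotic formula of \cite{Cho}, in which the number of variables is quadratic in $k$. For unshifted powers, Chow and Dietmann \cite{CD} have recently shown that $G(k)\ll k$. Their method, like the earlier work with smooth numbers, depends on factorising the variables, and $x-\mu$ has no useful factorisation. One expects that $s_1(k)\ll k$ too, but we do not prove this. Nor do we improve the individual bounds of \cite{Cho} for $k\le12$.

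We now describe the method. In the classical argument, a pair of variables of size $Q$ is followed by a pair of size $Q^{1-1/k}$. Each pair thus accounts for a factor $Q$ in the range of values, which is exactly what square root cancellation saves. After about $2k\log k$ pairs the remaining loss is small enough for Weyl sum estimates to absorb it.

For about half of the pairs we use the exponent $1-(1+\theta)/k$ instead, with $\theta$ close to $1/12$. This gives the constant $2+2\cdot\frac{12}{13}$. The usual mean value estimates then lose a factor $Q^\theta$ at each step, and we must stop these losses from accumulating. The frequencies at which the generating function of a pair is large cause no loss, by the Hal\'asz--Montgomery inequality \cite{Mon} and Huxley's subdivision \cite{Hux}, and we carry them on to the next pair. The other frequencies are disposed of at once. For these we keep the condition that all the larger variables must nearly represent $\tau$. This confines the next pair to a thin annulus, and an exponential sum over the lattice points of the annulus provides a saving greater than $Q^\theta$. The variables beyond that pair are only counted, so they cost nothing. Splitting off a large spectrum is a familiar device (see \cite{Gre}, for instance), and a large values estimate of Hal\'asz--Montgomery type is also central to \cite{CD}.

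In \S\ref{prelim} we collect estimates for Weyl sums and their large values. The sum over an annulus is treated in \S\ref{annuli}. In \S\ref{ranges} we introduce our ranges and prove the main estimate for them. Theorems \ref{s1thm} and \ref{s0thm} are deduced in \S\ref{DH}.

We write $e(x)=e^{2\pi ix}$ and $\widehat\rho(\beta)=\int e(\beta z)\d\rho(z)$, and we use the same convention for Fourier transforms of functions. The letter $\eps$ denotes an arbitrarily small positive number, and $P$ and $Q$ are large. Implied constants may depend on $k$, $\eps$, $\eta$, the polynomials and the smooth cutoffs. We fix a smooth function $w:\bR\to[0,1]$, supported in $[1/2,3]$ and equal to $1$ on $[1,2]$.

\section{Preliminaries}\label{prelim}

For a real polynomial $h$ of degree $k\ge4$ and a fixed $C>1$, put
\[
g(\alpha;h)=\sum_{P<x\le CP}e(\alpha h(x)).
\]
Irrationality enters through the following result of Freeman \cite[Lemmas 8 and 9]{Fre}, which we quote in the form \cite[Lemma 2.2]{Cho}.

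\begin{lemma}\label{Freeman}
Suppose that $h_1,h_2$ satisfy the irrationality condition, and let $0<\gamma<1$. There is a function $T(P)\to\infty$ such that
\[
g(\alpha;h_1)g(\alpha;h_2)\ll P^2T(P)^{-1}\qquad(P^{\gamma-k}\le|\alpha|\le T(P)).
\]
\end{lemma}

Throughout, we put $\sigma=1/(2k(k-1))$.

\begin{lemma}\label{Hua}
Let $r>2k$, and let $\fU$ be the set of $\alpha$ in a given unit interval for which $|g(\alpha;h)|>P^{1-\sigma+\eps}$. Then, uniformly in the interval,
\[
\int_\fU|g(\alpha;h)|^r\d\alpha\ll P^{r-k}.
\]
\end{lemma}

\begin{proof}
With a different positive exponent in place of $\sigma$, this is \cite[Corollary 2.4]{Cho}. That result covers the set on which $|g|>P^{1-\sigma'}$, for some small fixed $\sigma'>0$. For the rest we use Baker's theorem \cite[Theorem 4]{Bak}: if
\[
\Bigl|\sum_{x\le N}e(\alpha_kx^k+\ldots+\alpha_1x)\Bigr|\ge N/V>N^{1-\sigma+\eps},
\]
then $\|q\alpha_k\|\le N^{\eps-k}V^k$ for some positive integer $q\le N^\eps V^k$. It shows that the part of $\fU$ on which $P/V<|g|\le2P/V$ has measure $O(P^{\eps-k}V^{2k})$. Now sum over dyadic $V\ge P^{\sigma'}$.
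\end{proof}

We use two standard estimates of van der Corput. If $|f''|\asymp\Lambda$ on an interval of length at most $L$, where $L\ge1$, then the sum over this interval satisfies
\begin{equation}\label{vdC}
\sum_xe(f(x))\ll L\Lambda^{1/2}+\Lambda^{-1/2};
\end{equation}
see \cite[Theorem 2.2]{GK}. If $|f^{(r)}|\ge\Lambda$ on an interval, with $f'$ monotonic when $r=1$, and if $W$ has size and total variation $O(1)$, then
\begin{equation}\label{vdCint}
\int W(x)e(f(x))\d x\ll\Lambda^{-1/r};
\end{equation}
see \cite[Chapter VIII, \S1.2]{Ste}. Next comes a form of the Hal\'asz--Montgomery inequality.

\begin{lemma}\label{HM}
Let $\rho$ be a finite positive measure on $\bR$, and let $\omega$ be a measure with $|\omega|\le\rho$. For any bounded measurable set $B$ we have
\[
\int_B|\widehat\omega(\beta)|^2\d\beta\le\widehat\rho(0)\sup_{\beta\in B}\int_B|\widehat\rho(\beta-\beta')|\d\beta'.
\]
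\end{lemma}

\begin{proof}
The left hand side equals $\int\bigl(\int_B\overline{\widehat\omega(\beta)}e(\beta z)\d\beta\bigr)\d\omega(z)$. By Cauchy's inequality, its square is at most
\[
\widehat\rho(0)\int_B\int_B|\widehat\omega(\beta)\widehat\omega(\beta')\widehat\rho(\beta-\beta')|\d\beta\d\beta'.
\]
Now use $2|\widehat\omega(\beta)\widehat\omega(\beta')|\le|\widehat\omega(\beta)|^2+|\widehat\omega(\beta')|^2$.
\end{proof}

\begin{lemma}\label{pair}
Let $h_1,h_2$ be real polynomials of degree $k$, and fix $b_1,b_2>0$. Put
\[
f_i(\beta)=Q^{-1}\sum_{b_iQ<x\le2b_iQ}e(\beta Q^{-k}h_i(x)),\qquad G=f_1f_2.
\]
Let $J$ be any interval of length $T\ge Q$, and let $\cL=\{\beta:|G(\beta)|>T^{1/2}/Q\}$. Then
\[
\int_J|G|\ll T/Q,\qquad\int_{J\cap\cL}|G|\ll1,\qquad\int_{J\setminus\cL}|G|^2\ll TQ^{-3/2}.
\]
\end{lemma}

\begin{proof}
The numbers $Q^{-k}h_i(x)$ are spaced $\gg1/Q$ apart. The mean value theorem of \cite{MV} therefore gives $\int_J|f_i|^2\ll(T+Q)/Q$, and the first bound follows.

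Let $\rho$ place mass $Q^{-1}w(x/(b_iQ))$ at $Q^{-k}h_i(x)$, for each integer $x$. Then
\[
\widehat\rho(\beta)\ll(1+|\beta|)^{-2}+|\beta|^{1/2}/Q.
\]
When $|\beta|/Q$ is smaller than a suitable constant this follows from Poisson summation and two integrations by parts, and otherwise it follows from \eqref{vdC}. Let $W>0$, and let $B$ be the set on which $|f_i|^2>W$ within an interval of length $cQ^2W^2$. By Lemma \ref{HM},
\[
\int_B|f_i|^2\ll1+c^{1/2}W\operatorname{meas}(B)\le1+c^{1/2}\int_B|f_i|^2.
\]
If $c$ is a small enough constant then $\int_B|f_i|^2\ll1$. We cover $J$ by such intervals and use $|G|\le\max_i|f_i|^2$ to obtain
\[
\int_{J\cap\{|G|>W\}}|G|\ll1+TQ^{-2}W^{-2}.
\]
The choice $W=T^{1/2}/Q$ gives the second bound. Finally,
\[
\int_{J\setminus\cL}|G|^2\le\int_0^{T^{1/2}/Q}\Bigl(\int_{J\cap\{|G|>W\}}|G|\Bigr)\d W
\ll\int_0^\infty\min\Bigl(\frac TQ,\frac T{Q^2W^2}\Bigr)\d W\ll TQ^{-3/2}.\qedhere
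\]
\end{proof}

\section{Lattice points in thin annuli}\label{annuli}

In this section we show that the values of $h_1(x)+h_2(y)$ which fall in a short window are well distributed within it, wherever the window lies.

\begin{lemma}\label{annulus}
Let $h_1,h_2$ be real polynomials of degree $k\ge4$ whose leading coefficients have the same sign. Fix a sufficiently small $\delta>0$, and a smooth compactly supported function $u:\bR\to\bR$. For $m\in\bR$ and $1\le H\le Q^{1/12}$, put
\[
z=z(x,y)=HQ^{1-k}(h_1(x)+h_2(y)-m)
\]
and
\[
S(\beta)=\frac HQ\sum_{x,y\in\bZ}w\Bigl(\frac x{\delta Q}\Bigr)w\Bigl(\frac yQ\Bigr)u(z)e(\beta z).
\]
Then, uniformly in $m$ and $H$,
\[
S(\beta)\ll(1+|\beta|)^{-2}+Q^{\eps-1/6}\qquad(|\beta|\le Q^{2/3}).
\]
The permissible size of $\delta$ depends only on $h_1$ and $h_2$.
\end{lemma}

We may assume that the leading coefficients are positive, that $\beta\ge0$, and that the sum has a nonzero term. Write $p_i=Q^{1-k}h_i$ and $I=[\delta Q/3,4\delta Q]$. Since $\delta$ is small, the equation $h_1(x)+h_2(Y)=m$ defines a smooth function $Y:I\to[Q/3,4Q]$. The weight in $S(\beta)$ vanishes unless $y=Y(x)+O(1/H)$. Define functions on $I$ by
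\[
\lambda=Y'=-\frac{p_1'(x)}{p_2'(Y)},\qquad
\kappa=p_1''(x)+p_2''(Y)\lambda^2=-p_2'(Y)Y'',\qquad
\varrho=\frac{p_2''(Y)\lambda}{\kappa}.
\]
With $X=x/(\delta Q)\in[1/3,4]$, $\lambda_0=\lambda(\delta Q)$ and $\kappa_0=\kappa(\delta Q)$, we have
\begin{equation}\label{model}
\lambda/\lambda_0=X^{k-1}+O^*(\delta),\qquad
\kappa_0/\kappa=X^{2-k}+O^*(\delta),\qquad
\varrho\lambda=O^*(\delta).
\end{equation}
Here $O^*$ indicates a bound whose constant is independent of $\delta$, and which also holds for the first three derivatives in $X$. Indeed, $Y/Y(\delta Q)=1+O^*(\delta^k)$ and $p_2''(Y)\lambda^2/p_1''(x)=O^*(\delta^k)$, while the lower order terms of the $h_i$ are negligible for large $Q$. All other implied constants may depend on $\delta$. In particular,
\[
|\lambda|\asymp1,\qquad\kappa\asymp|Y''|\asymp1/Q,\qquad\varrho\ll1.
\]

\subsection{Small frequencies}
Put $D=1+\beta$ and $q(x)=p_2'(Y(x))$, so that $q\asymp1$ and $q'\ll1/Q$. If $y=Y(x)+v/H$, then $z-q(x)v$ is a polynomial in $v$ whose coefficients are $O(1/Q)$ and have $x$-derivative $O(Q^{-2})$. Poisson summation in $y$ therefore gives
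\[
S(\beta)=Q^{-1}\sum_{n\in\bZ}\sum_{x\in I}B_n(x)e(-nY(x)),\qquad
B_n(x)=\int_\bR B(x,v)e(v(\beta q(x)-n/H))\d v.
\]
The amplitude $B$ is supported on $v\ll1$, and the functions $B$ and $Q\,\partial B/\partial x$ have bounded derivatives in $v$. Thus
\[
|B_n(x)|+(Q/D)|B_n'(x)|\ll(1+|\beta q(x)-n/H|)^{-2}.
\]
The term $n=0$ contributes $O(D^{-2})$. For the other terms, divide $I$ into $O(D)$ intervals of length at most $Q/D$. On each of these, $\beta q(x)$ varies by $O(1)$. By partial summation and \eqref{vdC}, the interval containing $x_0$ contributes
\[
\ll Q^{-1}\sum_{n\ne0}\frac{D^{-1}(Q|n|)^{1/2}+(Q/|n|)^{1/2}}{(1+|\beta q(x_0)-n/H|)^2}\ll H^{3/2}(QD)^{-1/2}.
\]
Hence
\[
S(\beta)\ll D^{-2}+H^{3/2}(D/Q)^{1/2}.
\]
This proves the lemma when $\beta\le Q^{2/3}H^{-3}$.

\subsection{Differencing on short arcs}
Now suppose that $Q^{2/3}H^{-3}\le\beta\le Q^{2/3}$, and put
\[
A=Q^{1/3}H,\qquad M=\beta HA/Q,\qquad Z=Q^\eps.
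\]
Since $H\le Q^{1/12}$, we have
\begin{equation}\label{sizes}
H^{-1}\le M\le H^2,\qquad H^5\le A,\qquad HA^2\le Q,\qquad\beta HA^3\le Q^2.
\end{equation}
Fix a smooth function $\phi$, supported in $[-1,1]$, with integral $1$. Then
\begin{equation}\label{pieces}
S(\beta)=\frac1Q\int_IS_{x_0}\d x_0,\qquad
S_{x_0}=\frac HA\sum_{x,y}\phi\Bigl(\frac{x-x_0}A\Bigr)w\Bigl(\frac x{\delta Q}\Bigr)w\Bigl(\frac yQ\Bigr)u(z)e(\beta z).
\end{equation}
From now on $Y,\lambda,\kappa,\varrho$ are evaluated at $x_0$. Introduce the coordinates
\[
a=(x-x_0)/A,\qquad b=H(y-Y-\lambda(x-x_0)).
\]
The point $(a,b)$ runs over a translate of a lattice $\Gamma$ of determinant $H/A$. The dual lattice consists of the vectors
\[
\bj^*=(j_1^*,j_2^*)=(A(j_1+\lambda j_2),\,j_2/H)\qquad(\bj\in\bZ^2).
\]
By \eqref{sizes}, the weight in $S_{x_0}$ is supported on $a,b\ll1$. Taylor's formula and \eqref{sizes} show that $z$ is a polynomial in $a,b$ with bounded coefficients, and that
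\[
\beta z=\beta p_2'(Y)b+\tfrac12Ua^2+Vab+R(a,b),
\]
where $R$ is a polynomial with bounded coefficients and
\[
U=\beta H\kappa A^2\asymp MA,\qquad V=\beta p_2''(Y)\lambda A\ll M/H.
\]
Note that $1$, $|V|$ and $V^2$ are all at most $U$.

We absorb $e(R)$ into the weight, which then has bounded support and bounded derivatives. Expand $|S_{x_0}|^2$, fix the difference $(a,b)\in\Gamma$ of the two points, and apply Poisson summation to the remaining sum. For any fixed $N$ this yields
\[
|S_{x_0}|^2\ll\frac HA\sum_{\substack{(a,b)\in\Gamma\\a,b\ll1}}\ \sum_{\bj\in\bZ^2}(1+|Ua+Vb-j_1^*|+|Va-j_2^*|)^{-N}.
\]
There are $O(A)$ points $(a,b)$ here, and each unit square contains $O(H)$ points $\bj^*$. On taking $N$ large we obtain
\begin{equation}\label{Weyl}
|S_{x_0}|^2\ll Q^{-1/3}(1+\cN(x_0)),
\end{equation}
where $\cN(x_0)$ counts the $(a,b)\in\Gamma$ and $\bj\in\bZ^2$ for which
\[
\max(|a|,\,|b|,\,|Ua+Vb-j_1^*|,\,|Va-j_2^*|)\le Z.
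\]

These inequalities imply that $|j_1^*|\le3ZU$ and $|j_2^*-Vj_1^*/U|\le3Z$. Choose nonnegative Schwartz functions $\psi$ and $\chi$, both at least $1$ on $[-3,3]$, such that $\psi$ and $\widehat\chi$ have compact support. Then
\[
\cN(x_0)\le\sum_\bj\psi\Bigl(\frac{j_1^*}{ZU}\Bigr)\psi\Bigl(\frac{j_2^*-Vj_1^*/U}Z\Bigr)
\sum_{(a,b)\in\Gamma}\chi\Bigl(\frac{Ua+Vb-j_1^*}Z\Bigr)\chi\Bigl(\frac bZ\Bigr).
\]
By Poisson summation, the inner sum equals
\[
\frac{AZ^2}{HU}\sum_{\bl\in\bZ^2}\widehat\chi(Zl_1^*/U)\,\widehat\chi(Z(l_2^*-Vl_1^*/U))\,e(j_1^*l_1^*/U).
\]
Consequently
\begin{equation}\label{dual}
\cN(x_0)\le\frac{Z^2}{HM}\sum_{\bj,\bl}W_{\bj,\bl}(x_0)e(\Theta_{\bj,\bl}(x_0)),\qquad
\Theta_{\bj,\bl}=\frac{(j_1+\lambda j_2)(l_1+\lambda l_2)}{\beta H\kappa},
\end{equation}
with $W_{\bj,\bl}\ll1$. Since $HVA/U=\varrho$, the weight $W_{\bj,\bl}(x_0)$ vanishes unless $\bn=\bj$ and $\bn=\bl$ both satisfy
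\begin{equation}\label{support}
n_1+\lambda n_2\ll ZM,\qquad n_2-\varrho(n_1+\lambda n_2)\ll ZH.
\end{equation}
The quantities $U$ and $\Theta_{\bj,\bl}$, and the arguments of $\psi$ and $\widehat\chi$, are algebraic functions of $x_0$ of bounded degree. They and their derivatives are therefore piecewise monotonic, with a bounded number of pieces. In particular $W_{\bj,\bl}$ has total variation $O(1)$.

\subsection{Averaging over the arcs}
We claim that
\begin{equation}\label{claim}
\frac1Q\int_I\cN(x_0)\d x_0\ll Z^8.
\end{equation}

We begin with the terms of \eqref{dual} in which $\bj$ or $\bl$ is zero. The number of $\bn$ satisfying \eqref{support} is $O(Z^2HM)$ on average over $x_0$. If $M\ge1$ this is true for each $x_0$, because \eqref{support} confines $\bn$ to a parallelogram of area $O(Z^2HM)$ and width $\gg1$. If $M<1$ then $n_2\ll ZH$. For each $n_2\ne0$ there are on average $O(ZM)$ choices of $n_1$, since $|\lambda'|\asymp1/Q$, and for $n_2=0$ there are $O(Z)$ choices. As $HM\ge1$, the same bound follows. These terms thus contribute $O(Z^4)$ to \eqref{claim}.

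Next consider those terms with $J\le|\bj|<2J$ and $L\le|\bl|<2L$ whose weight is not identically zero. By \eqref{sizes} and \eqref{support} we have
\[
1\le J,L\ll ZH^2,\qquad j_1l_2-j_2l_1\ll Z^2HM.
\]
Suppose that $J\le L$, say, and fix $\bj$, with $\gcd(j_1,j_2)=d$. The determinant takes $O(1+Z^2HM/d)$ values, and each of them arises from $O(Ld/J)$ vectors $\bl$. The sum of $d$ over $\bj$ is $O(J^2\log2J)$. Taking account also of the trivial bound, we find that the number of terms is
\begin{equation}\label{count}
\ll JL\min(Z^3HM,\,JL).
\end{equation}

Call a nonzero vector $\bn$ \emph{flat} if $|\lambda_0n_2|\le\delta^{1/2}|n_1|$. By \eqref{model}, any solution of \eqref{support} has
\[
|\lambda_0n_2|\le O^*(\delta)|n_1|+O(ZH).
\]
Hence a solution which is not flat has $|\bn|\ll ZH$. By \eqref{model} again,
\[
\Theta_{\bj,\bl}=\Omega\,(c_1X^{2-k}+c_2X+c_3X^k+O^*(\delta)),\qquad\Omega\asymp JLA/M\gg1.
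\]
Here $c_1+c_2v+c_3v^2$ is the polynomial $(j_1+\lambda_0j_2v)(l_1+\lambda_0l_2v)$, scaled so that $\max|c_i|=1$.

Suppose that exactly $3-r$ of the vectors $\bj,\bl$ are flat, where $r\in\{1,2,3\}$. Then $c_i=O^*(\delta^{1/2})$ for $i>r$. The exponents $2-k,1,k$ are distinct and nonzero, so the derivatives of orders $1,\ldots,r$ of the first $r$ of these powers form a matrix which is invertible throughout $[1/3,4]$. Since $\delta$ is small, it follows that at every point one of the first $r$ derivatives of $\Theta_{\bj,\bl}$ with respect to $X$ has size $\gg\Omega$. We divide the range into $O(1)$ intervals and apply \eqref{vdCint}, obtaining
\[
\frac1Q\int_IW_{\bj,\bl}\,e(\Theta_{\bj,\bl})\d x_0\ll(JLA/M)^{-1/r}.
\]

We now combine this with \eqref{dual} and \eqref{count}. The terms with $r=1$ contribute $O(Z^5M/A)$. If $r=2$ then $JL\ll Z^2H^3$, and the contribution is
\[
\ll Z^5(JLM/A)^{1/2}\ll Z^6(H^5/A)^{1/2}.
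\]
If $r=3$ then $JL\ll Z^2H^2$, and the contribution is
\[
\ll Z^5\min(1,H/M)(JL)^{2/3}(M/A)^{1/3}\ll Z^7(H^5/A)^{1/3}.
\]
By \eqref{sizes}, all three are $O(Z^7)$. Summing over dyadic $J$ and $L$ proves \eqref{claim}. Finally, \eqref{pieces}, \eqref{Weyl}, \eqref{claim} and Cauchy's inequality give $S(\beta)\ll Z^4Q^{-1/6}$. This completes the proof of Lemma \ref{annulus}.

\section{Rapidly diminishing ranges}\label{ranges}

Let $k\ge4$. Starting from $\Delta_0=k$, define
\begin{equation}\label{recursion}
\theta_j=\max\Bigl(0,\frac1{12}-\Delta_{j-1}\Bigr),\qquad
\Delta_j=\Delta_{j-1}\Bigl(1-\frac{1+\theta_j}k\Bigr)
\end{equation}
for $1\le j\le t-1$, where $t-1$ is the first index at which $\Delta_{t-1}\le1/k$. Put $\theta_t=0$ and $\Delta_t=\Delta_{t-1}(1-1/k)$.

\begin{lemma}\label{steps}
We have
\[
2t+2k+1<\frac{50}{13}k\log k+\frac{33}{13}k+6.
\]
\end{lemma}

\begin{proof}
Since $\Delta_j\le ke^{-j/k}$, comparison with an integral gives
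\[
\sum_{j=0}^t\min(1/12,\Delta_j)\le(1+k\log(12k)+k)/12.
\]
Put $n=t-2$, so that $\Delta_n>1/k$. For $j\le n$ we have $1+\theta_j=13/12-\min(1/12,\Delta_{j-1})$, and therefore
\[
2k\log k>k\log(\Delta_0/\Delta_n)\ge\sum_{j=1}^n(1+\theta_j)\ge(13n-1-k\log(12k)-k)/12.
\]
Thus $13n<25k\log k+(1+\log12)k+1$. The lemma follows, as $1+\log12<7/2$.
\end{proof}

For $0\le j\le t$ put $Q_j=Q^{\Delta_t/\Delta_j}$ and $N_j=Q_j^k$. The $Q_j$ increase with $j$, and
\begin{equation}\label{scales}
Q_t=Q,\qquad N_0=Q_j^{\Delta_j},\qquad N_j/N_{j-1}=Q_j^{1+\theta_j}\qquad(1\le j\le t).
\end{equation}
Let $h_1,\ldots,h_{2t}$ be real polynomials of degree $k$ such that, for each $j$, the leading coefficients of $h_{2j-1}$ and $h_{2j}$ have the same sign. Fix $\delta$ so that Lemma \ref{annulus} applies to each of these pairs. Put
\[
F_j(\alpha)=Q_j^{-2}\sum_{\delta Q_j<x\le2\delta Q_j}\ \sum_{Q_j<y\le2Q_j}e(\alpha(h_{2j-1}(x)+h_{2j}(y))),\qquad F=F_1\cdots F_t.
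\]
We use the kernel of Davenport and Heilbronn \cite{DHe}, namely
\[
K(\alpha)=\widehat\Phi_0(\alpha)=\eta\Bigl(\frac{\sin\pi\eta\alpha}{\pi\eta\alpha}\Bigr)^2,\qquad\Phi_0(v)=\max(0,1-|v|/\eta).
\]
The next theorem allows us to replace $KF$ by a function with a small mean value.

\begin{thm}\label{replace}
There exist $c=c(k)>0$ and, for each large $Q$, a continuous function $K^*$ such that
\begin{equation}\label{small}
K^*(\alpha)\ll(1+|\alpha|)^{-2},\qquad\int_\bR|K^*(\alpha)|\d\alpha\ll Q^{1/k-k},
\end{equation}
and such that, uniformly in real $\tau$ and $\alpha$,
\begin{gather}
\int_\bR(K(\alpha)F(\alpha)-K^*(\alpha))e(-\alpha\tau)\d\alpha\ll Q^{-k-c},\label{close}\\
K^*(\alpha)=K(\alpha)F(\alpha)+O(Q^{-c}).\label{pointwise}
\end{gather}
\end{thm}

Let $\nu_j$ be the positive measure with $\widehat\nu_j=F_j$. Define $\nu_j^+\ge\nu_j$ in the same way, with the weight $w(x/(\delta Q_j))w(y/Q_j)$ in place of the conditions of summation. Write
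\[
\nu_{>j}=\nu_{j+1}*\cdots*\nu_t,\qquad\nu^+_{>j}=\nu^+_{j+1}*\cdots*\nu^+_t,
\]
where an empty convolution is the unit mass at $0$. Choose a constant $C_0$ so that each $\nu_j^+$ is supported in $[-C_0N_j/2,C_0N_j/2]$. Fix an even smooth function $u:\bR\to[0,1]$ which has compact support and equals $1$ on $[-C_0,C_0]$. For $\tau\in\bR$, define positive measures $\omega_j\le\rho_j$ by
\begin{equation}\label{omega}
\widehat\omega_j(\beta)=\frac{N_t}{N_j}\int u\Bigl(\frac{v-\tau}{N_j}\Bigr)e\Bigl(\beta\frac{v-\tau}{N_j}\Bigr)\d\nu_{>j}(v),
\end{equation}
and by the same formula with $\nu_{>j}^+$ for $\rho_j$. These measures describe what remains of $\tau$ after the pairs numbered $j+1,\ldots,t$ have been used.

\begin{lemma}\label{remainder}
Let $1\le j<t$. Uniformly in $\tau$, we have
\[
\widehat\rho_j(\beta)\ll(1+|\beta|)^{-2}+Q_j^{\eps-1/6}\qquad(|\beta|\le Q_j^{2/3}).
\]
\end{lemma}

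\begin{proof}
We use downward induction on $j$. The measure $\nu^+_{>j+1}$ gives mass $O(N_{j+1}/N_t)$ to any interval of length $O(N_{j+1})$. This is trivial if $j=t-1$, and otherwise it follows from the inductive hypothesis with $\beta=0$.

Let $S(\beta;m)$ be the sum in Lemma \ref{annulus} for the pair numbered $j+1$, with $Q_{j+1}$ in place of $Q$ and with $H=Q_{j+1}^{\theta_{j+1}}$. By \eqref{scales} we have $N_j=Q_{j+1}^{k-1}/H$, so
\[
\widehat\rho_j(\beta)=\frac{N_t}{N_{j+1}}\int S(\beta;\tau-v)\d\nu^+_{>j+1}(v).
\]
The integrand vanishes unless $\tau-v\ll N_{j+1}$. As $Q_{j+1}\ge Q_j$, the result follows from Lemma \ref{annulus}.
\end{proof}

If $\theta_j=0$, put $\cL_j=\bR$. Otherwise put
\[
\cL_j=\{\alpha\in\bR:|F_j(\alpha)|>Q_j^{(\theta_j-1)/2}\}.
\]

\begin{lemma}\label{window}
Let $1\le j\le t$, and let $J$ be an interval of length $1/N_{j-1}$. Uniformly in $J$ and $\tau$, we have
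\begin{align}
\int_{J\cap\cL_j}|F_j(\alpha)|\d\alpha&\ll N_j^{-1},\label{large}\\
\int_{J\setminus\cL_j}|F_j(\alpha)\widehat\omega_j(N_j\alpha)|\d\alpha&\ll N_j^{-1}Q_j^{\theta_j-1/12+\eps}.\label{rest}
\end{align}
\end{lemma}

\begin{proof}
Put $G(\beta)=F_j(\beta/N_j)$. The interval $J'=N_jJ$ has length $T=Q_j^{1+\theta_j}$. Thus \eqref{large} is the first bound of Lemma \ref{pair} if $\theta_j=0$, and the second if $\theta_j>0$.

For \eqref{rest} we may assume that $\theta_j>0$, so that $j<t$. Let $B$ be the set of $\beta\in J'$ with $|\widehat\omega_j(\beta)|>Q_j^{\eps-1/12}$, and let $B'$ be its intersection with an interval of length $Q_j^{2/3}$. Lemmas \ref{HM} and \ref{remainder} give
\[
\int_{B'}|\widehat\omega_j|^2\ll1+Q_j^{\eps-1/6}\operatorname{meas}(B')\le1+Q_j^{-\eps}\int_{B'}|\widehat\omega_j|^2.
\]
The integral over $B'$ is therefore $O(1)$, whence $\int_B|\widehat\omega_j|^2\ll TQ_j^{-2/3}$. We use the first bound of Lemma \ref{pair} outside $B$, and Cauchy's inequality with the third bound on $B$. This gives
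\[
\int_{J'\setminus N_j\cL_j}|G\widehat\omega_j|\ll Q_j^{\eps-1/12}\,TQ_j^{-1}+(TQ_j^{-3/2})^{1/2}(TQ_j^{-2/3})^{1/2}\ll TQ_j^{\eps-13/12},
\]
which is \eqref{rest}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{replace}]
Put $D_0=K$. For $1\le j\le t$, define successively
\[
D_j=\widehat\Phi_{j-1}F_j1_{\cL_j},\qquad
\Phi_j(v)=u(v/N_j)\int_\bR D_j(\alpha)e(-\alpha v)\d\alpha.
\]
The second formula also holds for $j=0$, since $N_0$ is large. We take $K^*=\widehat\Phi_t$. Observe that
\begin{equation}\label{smooth}
\widehat\Phi_j(\alpha)=N_j\int_\bR D_j(\alpha')\widehat u(N_j(\alpha-\alpha'))\d\alpha'.
\end{equation}
As $F_j\ll1$ and $\widehat u$ decays rapidly, induction gives $\widehat\Phi_j(\alpha)\ll(1+|\alpha|)^{-2}$. It also follows from \eqref{smooth} that, for any nonnegative measurable function $G$,
\begin{equation}\label{transfer}
\int_\bR|\widehat\Phi_{j-1}|\,G\ll N_{j-1}\|D_{j-1}\|_1\sup_J\int_JG,
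\end{equation}
where $J$ runs over the intervals of length $1/N_{j-1}$. By \eqref{large} we deduce that $N_j\|D_j\|_1\ll N_{j-1}\|D_{j-1}\|_1$. Hence
\begin{equation}\label{norms}
\|D_j\|_1\ll N_0/N_j\qquad(0\le j\le t).
\end{equation}
In particular $\|K^*\|_1\ll N_0/N_t=Q^{\Delta_t-k}$, and we have \eqref{small}.

Now put $\cE_j=\Phi_{j-1}*\nu_j-\Phi_j$. Since $N_{j-1}=o(N_j)$, we have $u(v/N_j)=1$ on the support of $\Phi_{j-1}*\nu_j$. Thus
\[
\cE_j(v)=u(v/N_j)\int_{\bR\setminus\cL_j}\widehat\Phi_{j-1}(\alpha)F_j(\alpha)e(-\alpha v)\d\alpha.
\]
This vanishes if $\theta_j=0$. If $\theta_j>0$, then \eqref{omega} gives
\[
(\cE_j*\nu_{>j})(\tau)=\frac{N_j}{N_t}\int_{\bR\setminus\cL_j}\widehat\Phi_{j-1}(\alpha)F_j(\alpha)\widehat\omega_j(N_j\alpha)\d\alpha.
\]
We apply \eqref{rest}, \eqref{transfer} and \eqref{norms}, and then \eqref{recursion} and \eqref{scales}, to obtain
\[
(\cE_j*\nu_{>j})(\tau)\ll N_t^{-1}N_0Q_j^{\theta_j-1/12+\eps}=Q^{-k}Q_j^{\Delta_j-\Delta_{j-1}+\eps}\ll Q^{-k-c}
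\]
for some $c=c(k)>0$. The integral in \eqref{close} is the value at $\tau$ of
\[
\Phi_0*\nu_{>0}-\Phi_t=\sum_{j=1}^t\cE_j*\nu_{>j},
\]
so \eqref{close} holds. This function is supported in an interval of length $O(Q^k)$, and its Fourier transform is $KF-K^*$. Therefore \eqref{close} implies \eqref{pointwise}.
\end{proof}

\section{The Davenport--Heilbronn method}\label{DH}

In this section we prove Theorems \ref{s1thm} and \ref{s0thm} together. By Lemma \ref{steps}, it suffices to solve \eqref{main} when $s\ge2t+2k+1$. For Theorem \ref{s1thm} we take $h_i(x)=(x-\mu_i)^k$. The irrationality condition holds, because $h_1$ has the coefficients $1$ and $-k\mu_1$. For Theorem \ref{s0thm} we may assume that both signs occur among the leading coefficients, since for odd $k$ we can replace $x_1$ by $-x_1$.

Set aside two polynomials satisfying the irrationality condition and, for Theorem \ref{s0thm}, also one whose leading coefficient has each sign. At least $2t+1$ polynomials remain, so we can form $t$ disjoint pairs from them with the signs agreeing in each pair. Relabel these as $h_1,\ldots,h_{2t}$. Put $E=s-2t\ge2k+1$ and
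\[
g_i(\alpha)=g(\alpha;h_{2t+i})\qquad(1\le i\le E),
\]
where the labelling is such that $h_{2t+1},h_{2t+2}$ satisfy the irrationality condition. Let $a_i$ be the leading coefficient of $h_{2t+i}$.

For Theorem \ref{s1thm}, put $\zeta=2E$ and define $P$ by $\tau=\zeta P^k$. For Theorem \ref{s0thm}, put $\zeta=0$ and let $P\to\infty$ with $\tau$ fixed. In both cases $\tau P^{-k}\to\zeta$, and we can fix the constant $C$ in the definition of $g_i$ so that
\begin{equation}\label{real}
a_1y_1^k+\ldots+a_Ey_E^k=\zeta
\end{equation}
has a solution in $(1,C)^E$. Since $E\sigma>1/k$, we can also fix $\gamma\in(0,1/2)$ with
\begin{equation}\label{gamma}
(1-\gamma)(k+c)>k,\qquad k\gamma+1/k<E\sigma.
\end{equation}
We apply Theorem \ref{replace} with $Q=P^{1-\gamma}$.

The integral
\[
R=\int_\bR g_1(\alpha)\cdots g_E(\alpha)F(\alpha)K(\alpha)e(-\alpha\tau)\d\alpha
\]
counts solutions of \eqref{main} with nonnegative weights. Each variable in these solutions exceeds a fixed positive power of $P$, so the conditions $x_i>\mu_i$ are met. It thus suffices to show that $R\gg P^{E-k}$. Expanding $g_1\cdots g_E$ and applying \eqref{close} to each of its $O(P^E)$ terms, we find from \eqref{gamma} that
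\[
R=\int_\bR g_1(\alpha)\cdots g_E(\alpha)K^*(\alpha)e(-\alpha\tau)\d\alpha+o(P^{E-k}).
\]
For a set $B\subseteq\bR$, let $R(B)$ denote the last integral restricted to $B$. With $T(P)$ as in Lemma \ref{Freeman}, put
\[
\fM=\{|\alpha|\le P^{\gamma-k}\},\qquad\fm=\{P^{\gamma-k}<|\alpha|\le T(P)\},\qquad\ft=\{|\alpha|>T(P)\}.
\]

\begin{lemma}\label{major}
We have $R(\fM)=(\eta\delta^t\fJ+o(1))P^{E-k}$ for some constant $\fJ>0$.
\end{lemma}

\begin{proof}
On $\fM$ we have $\alpha Q^k=o(1)$, so \eqref{pointwise} gives
\[
K^*(\alpha)=K(0)F(0)+o(1)=\eta\delta^t+o(1).
\]
Write $\beta=P^k\alpha$. Comparing the sum with an integral, we have
\[
P^{-1}g_i(\alpha)=v_i(\beta)+O(P^{\gamma-1}),\qquad v_i(\beta)=\int_1^Ce(\beta a_iy^k)\d y\ll(1+|\beta|)^{-1}.
\]
As $|\beta|\le P^\gamma$ and $\gamma<1/2$, the error term is also $O((1+|\beta|)^{-1})$. Dominated convergence now gives the stated formula, with
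\[
\fJ=\int_\bR v_1(\beta)\cdots v_E(\beta)e(-\beta\zeta)\d\beta.
\]
Here $v_i$ is the Fourier transform of a bounded nonnegative function which is positive between $a_i$ and $a_iC^k$. Hence $\fJ$ is the value at $\zeta$ of the convolution of these functions. This is positive, because \eqref{real} has a solution in $(1,C)^E$.
\end{proof}

\begin{lemma}\label{minor}
We have $R(\fm\cup\ft)=o(P^{E-k})$.
\end{lemma}

\begin{proof}
Put $G(\alpha)=\max_i|g_i(\alpha)|$ and $\fN=\{\alpha:G(\alpha)>P^{1-\sigma+\eps}\}$. By \eqref{small} and \eqref{gamma}, if $\eps$ is small then
\[
\int_{\bR\setminus\fN}G^E|K^*|\ll P^{E(1-\sigma+\eps)}Q^{1/k-k}=o(P^{E-k}).
\]
Since $E-1/2>2k$, Lemma \ref{Hua} gives
\[
\int_{\fN\cap[n,n+1]}G^{E-1/2}\ll P^{E-1/2-k}\qquad(n\in\bZ).
\]
We have $|g_1\cdots g_E|\le|g_1g_2|^{1/4}G^{E-1/2}$ and $K^*(\alpha)\ll(1+|\alpha|)^{-2}$. Using Lemma \ref{Freeman} on $\fm$, and the trivial bound for $g_1g_2$ on $\ft$, we conclude that
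\[
R(\fm\cap\fN)\ll P^{E-k}T(P)^{-1/4},\qquad R(\ft\cap\fN)\ll P^{E-k}T(P)^{-1}.\qedhere
\]
\end{proof}

Lemmas \ref{major} and \ref{minor} show that $R\gg P^{E-k}$. Hence $s_1(k)$ and $s_0(k)$ are both at most $2t+2k+1$, and Theorems \ref{s1thm} and \ref{s0thm} follow from Lemma \ref{steps}.

\end{document}
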